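\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{secTheorem}{Theorem}[section]
\newtheorem{secProp}[secTheorem]{Proposition}
\newtheorem{subsecLemma}{Lemma}[subsection]
\newtheorem{subsecTheorem}[subsecLemma]{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{secDef}[secTheorem]{Definition}
\newtheorem{subsecDef}[subsecLemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vnotimes}{\mathbin{\bar{\otimes}}}

\begin{document}
\title[Commutant lifting and dilations of CP-maps]{Commutant Lifting and Dilations of CP-maps Commuting According to a Graph}
\author{Claude}
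\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vernik's theorem: a finite graph $G$ is acyclic if and only if all tuples of normal, contractive, completely positive maps which commute according to $G$ can be dilated to $*$-endomorphisms with the same commutation relations. The proof uses no correspondences, no product or subproduct systems, and no earlier theorem on endomorphic dilations. Its main ingredient is a commutant lifting theorem for endomorphisms that have a completely positive left inverse, which is applied repeatedly along a walk in a tree. The converse follows from the GNS construction and a computation with $5\times 5$ matrices.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

A contraction on a Hilbert space dilates to a unitary (Sz.-Nagy \cite{Nagy}), and two commuting contractions dilate to two commuting unitaries (And\^o \cite{Ando}). For three commuting contractions this fails (Parrott \cite{Parrott70}). Op\v{e}la \cite{Opela} placed these facts in one framework. Say that a tuple of maps $\{f_v\}$, indexed by the vertices of a graph $G$, \emph{commutes according to $G$} if $f_uf_v=f_vf_u$ for every edge $\{u,v\}$. He showed that these relations can always be preserved in a unitary dilation exactly when $G$ has no cycles.

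There is a parallel theory in which contractions are replaced by \emph{CP-maps}, that is, normal, contractive, completely positive maps on a von Neumann algebra. One looks for \emph{E-dilations}, which are dilations to normal $*$-endomorphisms. A single CP-map has one \cite{Bhat96,BS,MS}. So does a commuting pair, by Bhat \cite{Bhat98} for $\cB(H)$ and by Solel \cite{Solel} in general; a second proof of the general case is given by Shalit and Skeide in \cite{SSk23}. Negative results for triples appear in \cite{ShSo,SSk11,SSk23}. The counterpart of Op\v{e}la's theorem was found by Vernik \cite{Vernik}.

\begin{subsecTheorem}[Vernik]\label{main}
Let $G$ be a finite graph. When $G$ is acyclic, any CP-maps on a von Neumann algebra that commute according to $G$ admit an E-dilation that commutes according to $G$. When $G$ contains a cycle, some tuple of CP-maps commuting according to $G$ admits no such dilation.
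\end{subsecTheorem}

Vernik passes from the maps to a subproduct system of $W^*$-correspondences, as in \cite{ShSo}. He embeds it in a product system, whose associativity requires a combinatorial study of words. He then dilates representations of the product system, by an induction that takes Solel's theorem on product systems over $\mathbb{N}^2$ as input. Since the statement involves none of these objects, one may ask:

\begin{question*}
Is there a direct proof of Theorem \ref{main}, in terms of the CP-maps themselves?
\end{question*}

This paper gives one. It assumes only the Stinespring construction and textbook facts on von Neumann algebras. In particular, the dilation theorems for one and for two CP-maps are obtained as special cases. Vernik's results about subproduct systems are of independent interest, and are neither used nor reproved.

\subsection{Commutant lifting}

Suppose that an endomorphism $\alpha$ dilates $\varphi$, and that $\psi$ commutes with $\varphi$. We would like to dilate $\psi$ to a CP-map commuting with $\alpha$. Our main observation is that this is easy if $\alpha$ has a left inverse $L$ which is a CP-map. Comparing two Stinespring spaces solves each step of the problem up to a completely positive error $\delta$, and adding $\delta L$ removes the error. Moreover, every CP-map has an E-dilation with such a left inverse. No minimality is required of $\alpha$, so $\psi$ can be lifted even after $\varphi$ has been dilated many times for the sake of its other neighbors. For this reason a tree is hardly more difficult than an edge.

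Several ideas in the proof come from earlier work. The use of a lifting theorem in the dilation theory of commuting CP-maps goes back to Bhat \cite{Bhat98}. Lifting one step at a time by means of a completion lemma is the classical scheme for the Sz.-Nagy--Foia\c{s} theorem \cite{DMP,Parrott78}. Op\v{e}la \cite{Opela} already treats contractions by lifting across one edge of a tree at a time. Alternating between dilations and passing to the limit is a standard device; it is used in \cite{Vernik}, and see \cite{DK} for the relation between commutant lifting and And\^o's theorem. What appears to be new is the use of the left inverse in Section \ref{lifting section}, and the organization of the proof along a single walk.

\subsection{Overview of the paper}

Section \ref{prelim} fixes notation and recalls standard facts. In Section \ref{split section} we dilate one CP-map to an endomorphism with a left inverse, and in Section \ref{lifting section} we prove the commutant lifting theorem for such endomorphisms.

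Section \ref{graph section} contains both halves of Theorem \ref{main}. The counterexample is made from the matrices of Parrott and Op\v{e}la in the same way as in \cite{ShSo,Vernik}, but we verify it by means of an invariant state. The abstract of the journal version of \cite{Vernik} states the converse for dilations acting on some $\cB(K)$, while the preprint allows any dilating von Neumann algebra. We prove the stronger form.

\section{Preliminaries}\label{prelim}

\subsection{CP-maps and their dilations}

We allow CP-maps between two different von Neumann algebras, and write composition as juxtaposition. An \emph{endomorphism} is a normal $*$-endomorphism. Neither kind of map is assumed to be unital. Inner products are linear in the second variable. For a projection $p$ we put $c_p(a)=pap$.

\begin{subsecDef}
Let $p$ be a projection in a von Neumann algebra $\cR$. A CP-map $\Phi$ on $\cR$ \emph{dilates} a CP-map $\varphi$ on $p\cR p$ if
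\[
c_p\Phi=\varphi c_p .
\]
An \emph{E-dilation} of a tuple $\{\varphi_v\}$ of CP-maps on $\cM$ consists of a von Neumann algebra $\cR$, a projection $p\in\cR$ with $p\cR p=\cM$, and endomorphisms $\alpha_v$ of $\cR$ such that $\alpha_v$ dilates $\varphi_v$ for every $v$.
\end{subsecDef}

Every CP-map dilates itself, and a dilation of a dilation is a dilation. In an E-dilation we automatically have
\[
p\,\alpha_{v_1}\cdots\alpha_{v_k}(a)\,p=\varphi_{v_1}\cdots\varphi_{v_k}(pap),\qquad a\in\cR,
\]
for all $v_1,\dots,v_k$. So if both tuples commute according to $G$, this is the same thing as an E-dilation, in the sense of \cite{Vernik}, of the semigroup generated by $\{\varphi_v\}$.

\subsection{The Stinespring construction}\label{stinespring}

Let $\cA^+=\cA\oplus\CC$ be the von Neumann algebra obtained by adjoining a new unit to $\cA$. A CP-map $\sigma:\cA\to\cN$ has a unique unital linear extension to $\cA^+$,
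\[
\sigma^+(a\oplus\lambda)=\sigma(a)+\lambda\,(1-\sigma(1)),
\]
and the formula shows that $\sigma^+$ is a CP-map.

Now let $\sigma:\cA\to\cN\subseteq\cB(K)$ be a unital CP-map. Its Stinespring space $\cA\otimes_\sigma K$ is the Hausdorff completion of the algebraic tensor product for the form
\[
\langle a\otimes h,\,b\otimes k\rangle=\langle h,\sigma(a^*b)k\rangle .
\]
It carries commuting normal unital $*$-representations of $\cA$ and of the commutant $\cN'$, given by
\[
a(b\otimes k)=ab\otimes k,\qquad y(b\otimes k)=b\otimes yk\qquad(a\in\cA,\ y\in\cN').
\]
The isometry $Wk=1\otimes k$ satisfies $W^*aW=\sigma(a)$ and $Wy=yW$. See \cite{Stinespring} and \cite[Theorem 1.3.1]{Arveson}.

We also use the following facts about a von Neumann algebra $\cM\subseteq\cB(H)$ \cite[Sections IV.1 and IV.5]{Takesaki}. Every normal unital representation of $\cM'$ is unitarily equivalent to a subrepresentation of $y\mapsto y\otimes1$ on $H\otimes F$, for some Hilbert space $F$. The commutant of $\cM'\otimes1$ is $\cM\vnotimes\cB(F)$. A normal $*$-homomorphism $\pi$ on $\cM$ induces a normal $*$-homomorphism $\pi\otimes\id$ on $\cM\vnotimes\cB(F)$.

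\subsection{Increasing sequences of corners}

\begin{subsecLemma}\label{limit}
Let $p_0\le p_1\le\cdots$ be projections in $\cR\subseteq\cB(K)$, and let $\theta_n:\cR\to p_n\cR p_n$ be CP-maps with $c_{p_n}\theta_{n+1}=\theta_n$. Then the strong limit $\theta(a)=\lim_n\theta_n(a)$ exists for every $a\in\cR$, and $\theta$ is a CP-map on $\cR$ with $c_{p_n}\theta=\theta_n$ for all $n$.
\end{subsecLemma}

\begin{proof}
Let $q=\sup_n p_n$, and let $x\in q\cR q$ be a weak cluster point of the bounded sequence $\theta_n(a)$. Then $\theta_n(a)=p_nxp_n$ for all $n$, and this tends strongly to $x$. The limit map is completely positive and contractive. It is normal because, for $k\in K$, the functional $\langle k,\theta(\cdot)k\rangle=\langle qk,\theta(\cdot)qk\rangle$ is the norm limit of the normal functionals $\langle p_nk,\theta(\cdot)p_nk\rangle=\langle k,\theta_n(\cdot)k\rangle$.
\end{proof}

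\section{Dilating a CP-map to a split endomorphism}\label{split section}

\begin{secDef}
An endomorphism $\alpha$ of $\cR$ is \emph{split} if $L\alpha=\id$ for some CP-map $L$ on $\cR$.
\end{secDef}

The next construction is a variant of the tensor product dilations familiar from noncommutative Markov chains (see \cite{Gohm}). One extra copy of the identity representation provides the left inverse.

\begin{secProp}\label{split}
Every CP-map $\varphi$ on $\cM\subseteq\cB(H)$ is dilated by a split endomorphism of a von Neumann algebra $\cR$, where $\cR$ acts on a Hilbert space containing $H$, the projection $p$ onto $H$ lies in $\cR$, and $p\cR p=\cM$.
\end{secProp}

\begin{proof}
Let $K=\cM^+\otimes_{\varphi^+}H$. The subspace $WH$ reduces the action of $\cM'$, and $K\ominus WH$ embeds, as a representation of $\cM'$, in $H\otimes F_0$ for some infinite-dimensional $F_0$. Put $F=\CC e_0\oplus\CC e_1\oplus F_0$, with $e_0,e_1$ unit vectors. We obtain an isometry $J:K\to H\otimes F$ such that
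\[
JWh=h\otimes e_0,\qquad JK\perp H\otimes e_1,\qquad Jy=(y\otimes1)J\quad(y\in\cM').
\]
Let $Q$ be the projection onto $\CC e_1$, and define a normal $*$-homomorphism by
\[
\pi(a)=JaJ^*+a\otimes Q,\qquad a\in\cM .
\]
Its values commute with $\cM'\otimes1$, so they lie in $\cR:=\cM\vnotimes\cB(F)$. The compressions of $\pi(a)$ to $H\otimes e_0$ and to $H\otimes e_1$ are $\varphi(a)$ and $a$, respectively.

Since $F$ is infinite-dimensional, there is a unitary $u:F\otimes F\to F$ with $u(e_0\otimes e_0)=e_0$. Let $s$ be the isometry $f\mapsto u(e_1\otimes f)$ of $F$. Define an endomorphism $\alpha$ and a CP-map $L$ on $\cR$ by
\[
\alpha(x)=(1\otimes u)\,(\pi\otimes\id)(x)\,(1\otimes u)^*,\qquad
L(x)=(1\otimes s)^*\,x\,(1\otimes s).
\]
Identify $H$ with $H\otimes e_0$, so that $p\cR p=\cM$. For $a\in\cM$ and $b\in\cB(F)$, the two compressions of $\pi(a)$ give
\[
c_p\alpha(a\otimes b)=\langle e_0,be_0\rangle\varphi(a)=\varphi c_p(a\otimes b),
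\qquad L\alpha(a\otimes b)=a\otimes b .
\]
By normality, $c_p\alpha=\varphi c_p$ and $L\alpha=\id$.
\end{proof}

\section{Commutant lifting for split endomorphisms}\label{lifting section}

\subsection{A completion lemma}

The following lemma plays the part that Parrott's completion lemma \cite{Parrott78} plays for contractions.

\begin{subsecLemma}\label{completion}
Let $\alpha$ be a split endomorphism of $\cR$, and let $p$ be a projection in a von Neumann algebra $\cN\subseteq\cB(K)$. Suppose that $\sigma:\cR\to\cN$ and $\tau:\cR\to p\cN p$ are CP-maps with $c_p\sigma=\tau\alpha$. Then there is a CP-map $\theta:\cR\to\cN$ such that
\[
\theta\alpha=\sigma\qquad\text{and}\qquad c_p\theta=\tau .
\]
\end{subsecLemma}

\begin{proof}
Let $L$ be a CP-map with $L\alpha=\id$. We may assume that $\alpha,L,\sigma,\tau$ are unital. Indeed, extend $\alpha$ and $L$ to unital maps $\cR^+\to\cR^+$, and replace $\sigma,\tau$ by $\sigma^+,\tau^+$, where $\tau^+(1)=p$. All the hypotheses persist, and a solution on $\cR^+$ restricts to a solution on $\cR$.

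Let $H=pK$. Elements of $\cN'$ restrict to operators on $H$ commuting with $p\cN p$, so $\cR$ and $\cN'$ act on both $\cR\otimes_\sigma K$ and $\cR\otimes_\tau H$. For $h,k\in H$ the hypothesis gives
\[
\langle h,\sigma(a^*b)k\rangle=\langle h,\tau(\alpha(a)^*\alpha(b))k\rangle .
\]
Hence there is a partial isometry $U:\cR\otimes_\sigma K\to\cR\otimes_\tau H$ with
\[
U(a\otimes h)=\alpha(a)\otimes h\qquad(a\in\cR,\ h\in H),
\]
whose initial space is the closed span of these vectors $a\otimes h$. That space is invariant under the $*$-algebras $\cR$ and $\cN'$, so it reduces them. It follows that $U^*U$ commutes with $\cR$, and that
\[
Ua=\alpha(a)U\quad(a\in\cR),\qquad Uy=yU\quad(y\in\cN').
\]

Let $W:K\to\cR\otimes_\sigma K$ be the Stinespring isometry, and put
\[
\rho(a)=W^*U^*aUW,\qquad a\in\cR .
\]
This is a CP-map. Its values commute with $\cN'$, so they lie in $\cN$. Since $UWh=1\otimes h$ for $h\in H$, we have $c_p\rho=\tau$. The error $\delta:=\sigma-\rho\alpha$ is given by
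\[
\delta(a)=W^*aW-W^*U^*UaW=W^*(1-U^*U)\,a\,(1-U^*U)W .
\]
So $\delta:\cR\to\cN$ is a CP-map, and $c_p\delta=c_p\sigma-\tau\alpha=0$. Now set
\[
\theta=\rho+\delta L .
\]
This map is normal and completely positive, $\theta\alpha=\rho\alpha+\delta=\sigma$, and $c_p\theta=c_p\rho=\tau$. It is contractive because $\theta(1)=\theta\alpha(1)=\sigma(1)=1$.
\end{proof}

\subsection{The lifting theorem}

\begin{subsecTheorem}\label{lifting}
Let $\alpha$ be a split endomorphism of $\cR$ which dilates a CP-map $\varphi$ on $p\cR p$. Then every CP-map $\psi$ on $p\cR p$ that commutes with $\varphi$ is dilated by a CP-map $\Psi$ on $\cR$ that commutes with $\alpha$.
\end{subsecTheorem}

\begin{proof}
Define projections by $p_0=p$ and $p_{n+1}=p\vee\alpha(p_n)$. By induction they increase. Write $c_n=c_{p_n}$. Since $c_p\alpha(1-p_n)=\varphi c_p(1-p_n)=0$, the projection $\alpha(1-p_n)$ is orthogonal to $p$. It is also orthogonal to $\alpha(p_n)$, and therefore to $p_{n+1}$. Thus $\alpha(1)p_{n+1}=\alpha(p_n)$. Writing $\alpha(a)=\alpha(1)\alpha(a)\alpha(1)$, we obtain
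\begin{equation}\label{shift}
c_{n+1}\alpha=\alpha c_n .
\end{equation}

We construct CP-maps $\theta_n:\cR\to p_n\cR p_n$ satisfying
\begin{equation}\label{induction}
c_n\alpha\theta_n=\theta_n\alpha .
\end{equation}
Start with $\theta_0=\psi c_0$, for which
$c_0\alpha\theta_0=\varphi\psi c_0=\psi\varphi c_0=\theta_0\alpha$.
Given $\theta_n$, note that $\alpha\theta_n$ takes its values in $\cN=p_{n+1}\cR p_{n+1}$. By \eqref{induction}, Lemma \ref{completion} applies to $\sigma=\alpha\theta_n$, $\tau=\theta_n$ and the projection $p_n$. It yields a CP-map $\theta_{n+1}:\cR\to\cN$ with
\begin{equation}\label{step}
\theta_{n+1}\alpha=\alpha\theta_n,\qquad c_n\theta_{n+1}=\theta_n .
\end{equation}
By \eqref{shift} and \eqref{step},
\[
c_{n+1}\alpha\theta_{n+1}=\alpha c_n\theta_{n+1}=\alpha\theta_n=\theta_{n+1}\alpha,
\]
which is \eqref{induction} for $n+1$.

Let $\Psi$ be the limit of the $\theta_n$ given by Lemma \ref{limit}. Then $c_p\Psi=\theta_0=\psi c_p$. Since $\alpha$ is normal, letting $n\to\infty$ in the first identity of \eqref{step} gives $\Psi\alpha=\alpha\Psi$.
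\end{proof}

\section{Dilations of CP-maps commuting according to a graph}\label{graph section}

We now walk around the graph. At each step, the map at the vertex we leave is dilated to a split endomorphism, and the map at the vertex we enter is lifted so as to commute with it.

\begin{secTheorem}\label{acyclic}
Let $G$ be a finite acyclic graph, and let $\{\varphi_v\}$ be CP-maps on $\cM\subseteq\cB(H)$ commuting according to $G$. Then $\{\varphi_v\}$ has an E-dilation that commutes according to $G$.
\end{secTheorem}

\begin{proof}
Add a vertex carrying the identity map, and join it to one vertex in each component of $G$. We may thus assume that $G$ is a tree with at least one edge. Fix a walk $v_0,v_1,v_2,\dots$ in $G$ that traverses every edge infinitely often.

We construct Hilbert spaces $H=H_0\subseteq H_1\subseteq\cdots$ and von Neumann algebras $\cM_n\subseteq\cB(H_n)$, where $\cM_0=\cM$ and $\cM_n$ is the corner of $\cM_{n+1}$ given by the projection onto $H_n$. At time $n$, each vertex $v$ carries a CP-map $\varphi_{v,n}$ on one of the algebras $\cM_0,\dots,\cM_n$, which dilates all the maps that $v$ carried earlier. We maintain two conditions:
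\begin{enumerate}[(a)]
\item The map $\varphi_{v_n,n}$ acts on $\cM_n$.
\item If $\{u,w\}$ is an edge and $u$ is the endpoint closer to $v_n$, then $\varphi_{u,n}$ dilates a CP-map that acts on the same algebra as $\varphi_{w,n}$ and commutes with it.
\end{enumerate}
Both hold at time $0$, with $\varphi_{v,0}=\varphi_v$.

Suppose they hold at time $n$. Use Proposition \ref{split} to dilate $\varphi_{v_n,n}$ to a split endomorphism $\varphi_{v_n,n+1}$ of an algebra $\cM_{n+1}\subseteq\cB(H_{n+1})$. By (b), this endomorphism dilates a map commuting with $\varphi_{v_{n+1},n}$. So Theorem \ref{lifting} dilates $\varphi_{v_{n+1},n}$ to a CP-map $\varphi_{v_{n+1},n+1}$ on $\cM_{n+1}$ that commutes with $\varphi_{v_n,n+1}$. All the other vertices keep their maps.

At time $n+1$, condition (a) is clear, and so is (b) for the edge just traversed. If any other edge is deleted, the tree falls into two components, one of which contains both $v_n$ and $v_{n+1}$. The endpoint $u$ in that component is the closer one at both times, and the other endpoint $w$ is neither $v_n$ nor $v_{n+1}$. Hence the map at $w$ has not changed, while the map at $u$ has at most been dilated further. So (b) is preserved, and the construction can continue.

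Let $K$ be the completion of $\bigcup_n H_n$, let $p_n$ be the projection onto $H_n$, and write $c_n=c_{p_n}$. Let $\cR\subseteq\cB(K)$ be the $\sigma$-weak closure of the $*$-algebra $\bigcup_n\cM_n$. Then $p_n\uparrow1$ and $p_n\cR p_n=\cM_n$. For a vertex $v$, consider the infinite set
\[
I_v=\{n\ge1: v\in\{v_{n-1},v_n\}\}.
\]
For $n\in I_v$ the map $\varphi_{v,n}$ acts on $\cM_n$, and $c_m\varphi_{v,n}c_n=\varphi_{v,m}c_m$ whenever $m\le n$ are in $I_v$. By Lemma \ref{limit}, the maps $\varphi_{v,n}c_n$ converge along $I_v$ to a CP-map $\alpha_v$ on $\cR$ with
\[
c_n\alpha_v=\varphi_{v,n}c_n\qquad(n\in I_v).
\]
Thus $\alpha_v$ dilates each of these $\varphi_{v,n}$, and hence it dilates $\varphi_v$.

For infinitely many $n$ we have $v=v_{n-1}$, and then $\varphi_{v,n}$ is an endomorphism of $\cM_n$. Multiplication is strongly continuous on bounded sets, so $\alpha_v$ is multiplicative on $\bigcup_n\cM_n$. Being normal, it is an endomorphism of $\cR$.

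Finally, let $\{u,w\}$ be an edge. For infinitely many $n$ we have $\{u,w\}=\{v_{n-1},v_n\}$, and then
\[
c_n\alpha_u\alpha_w=\varphi_{u,n}\varphi_{w,n}c_n=\varphi_{w,n}\varphi_{u,n}c_n=c_n\alpha_w\alpha_u .
\]
Since $p_n\uparrow1$, the endomorphisms $\alpha_u$ and $\alpha_w$ commute.
\end{proof}

We turn to the converse.

\begin{secTheorem}\label{cyclic}
If $G$ contains a cycle, then there are CP-maps on $\cB(\CC^5)$ that commute according to $G$ and have no E-dilation commuting according to $G$.
\end{secTheorem}

\begin{proof}
Label the vertices of a cycle $1,\dots,m$ in order, where $m\ge3$. Let $B_1,B_m$ be non-commuting unitaries on $\CC^2$, and let $B_v=1$ for every other vertex of $G$. On $H=\CC\oplus\CC^2\oplus\CC^2$ define contractions
\[
t_v(\lambda,x,y)=(\lambda,0,B_vx),
\]
and let $\Omega=(1,0,0)$. Then $t_v^*\Omega=\Omega$, and every product $t_ut_v$ is the projection onto $\CC\Omega$. In particular, the CP-maps $\varphi_v(a)=t_vat_v^*$ on $\cB(H)$ all commute.

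Suppose that $(\cR,p,\{\alpha_v\})$ is an E-dilation commuting according to $G$. Then
\begin{equation}\label{omega}
c_p(\alpha_v(a))\Omega=t_vc_p(a)\Omega,\qquad a\in\cR,
\end{equation}
so the state $\omega(a)=\langle\Omega,c_p(a)\Omega\rangle$ is invariant under each $\alpha_v$. Let $K$ be its GNS space, and let $[a]\in K$ be the class of $a\in\cR$. The formula $V_v[a]=[\alpha_v(a)]$ defines isometries of $K$ that commute according to $G$. Embed $H$ isometrically in $K$ by $b\Omega\mapsto[b]$, for $b\in\cB(H)=p\cR p$. As $\langle[b],[a]\rangle=\langle b\Omega,c_p(a)\Omega\rangle$, the projection onto $H$ is $P_H[a]=c_p(a)\Omega$. So \eqref{omega} says that $P_HV_v=t_vP_H$.

The vector $t_v(0,x,0)=(0,0,B_vx)$ already has norm $\|x\|$, so it equals $V_v(0,x,0)$. Define isometries $D_v:\CC^2\to K$ by $D_vy=V_v(0,0,y)$. Applying $V_uV_v=V_vV_u$ to $(0,x,0)$, we find that
\[
D_uB_v=D_vB_u\qquad\text{for every edge }\{u,v\}.
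\]
The edges of the path $1,\dots,m$ give $D_2=\dots=D_{m-1}=:D$, together with $D_1=DB_1$ and $D_m=DB_m$. The edge $\{1,m\}$ then gives $DB_1B_m=DB_mB_1$. Since $D$ is an isometry, $B_1$ and $B_m$ commute, contrary to their choice.
\end{proof}

Theorems \ref{acyclic} and \ref{cyclic} together are Theorem \ref{main}. Finiteness of $G$ was used only to find a walk traversing every edge infinitely often. Such a walk exists in any countable tree with an edge, so the same proof covers countable graphs.

\begin{thebibliography}{99}

\bibitem{Ando} T.~And\^o, \emph{On a pair of commutative contractions}, Acta Sci. Math. (Szeged) \textbf{24} (1963), 88--90.

\bibitem{Arveson} W.~B. Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math. \textbf{123} (1969), 141--224.

\bibitem{Bhat96} B.~V.~R. Bhat, \emph{An index theory for quantum dynamical semigroups}, Trans. Amer. Math. Soc. \textbf{348} (1996), 561--583.

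\bibitem{Bhat98} B.~V.~R. Bhat, \emph{A generalized intertwining lifting theorem}, Operator Algebras and Their Applications II, Fields Inst. Commun. \textbf{20}, Amer. Math. Soc., 1998, 1--10.

\bibitem{BS} B.~V.~R. Bhat and M.~Skeide, \emph{Tensor product systems of Hilbert modules and dilations of completely positive semigroups}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{3} (2000), 519--575.

\bibitem{DK} K.~R. Davidson and E.~G. Katsoulis, \emph{Dilation theory, commutant lifting and semicrossed products}, Doc. Math. \textbf{16} (2011), 781--868.

\bibitem{DMP} R.~G. Douglas, P.~S. Muhly and C.~Pearcy, \emph{Lifting commuting operators}, Michigan Math. J. \textbf{15} (1968), 385--395.

\bibitem{Gohm} R.~Gohm, \emph{Noncommutative Stationary Processes}, Lecture Notes in Math. \textbf{1839}, Springer, 2004.

\bibitem{MS} P.~S. Muhly and B.~Solel, \emph{Quantum Markov processes (correspondences and dilations)}, Internat. J. Math. \textbf{13} (2002), 863--906.

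\bibitem{Opela} D.~Op\v{e}la, \emph{A generalization of And\^o's theorem and Parrott's example}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2703--2710.

\bibitem{Parrott70} S.~Parrott, \emph{Unitary dilations for commuting contractions}, Pacific J. Math. \textbf{34} (1970), 481--490.

\bibitem{Parrott78} S.~Parrott, \emph{On a quotient norm and the Sz.-Nagy--Foia\c{s} lifting theorem}, J. Funct. Anal. \textbf{30} (1978), 311--328.

\bibitem{SSk11} O.~M. Shalit and M.~Skeide, \emph{Three commuting, unital, completely positive maps that have no minimal dilation}, Integral Equations Operator Theory \textbf{71} (2011), 55--63.

\bibitem{SSk23} O.~M. Shalit and M.~Skeide, \emph{CP-semigroups and dilations, subproduct systems and superproduct systems: the multi-parameter case and beyond}, Dissertationes Math. \textbf{585} (2023), 233 pp.

\bibitem{ShSo} O.~M. Shalit and B.~Solel, \emph{Subproduct systems}, Doc. Math. \textbf{14} (2009), 801--868.

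\bibitem{Solel} B.~Solel, \emph{Representations of product systems over semigroups and dilations of commuting CP maps}, J. Funct. Anal. \textbf{235} (2006), 593--618.

\bibitem{Stinespring} W.~F. Stinespring, \emph{Positive functions on $C^*$-algebras}, Proc. Amer. Math. Soc. \textbf{6} (1955), 211--216.

\bibitem{Nagy} B.~Sz.-Nagy, \emph{Sur les contractions de l'espace de Hilbert}, Acta Sci. Math. (Szeged) \textbf{15} (1953), 87--92.

\bibitem{Takesaki} M.~Takesaki, \emph{Theory of Operator Algebras I}, Springer, 1979.

\bibitem{Vernik} A.~Vernik, \emph{Dilations of CP-maps commuting according to a graph}, Houston J. Math. \textbf{42} (2016), 1291--1329; preprint arXiv:1411.1370.

\end{thebibliography}
\end{document}
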